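\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{nota}{Notations}

\newenvironment{demo}
{\medbreak\noindent{\sc Proof:}}{\hfill$\square$\medbreak}
\newenvironment{demof}[1]
{\medbreak\noindent{\sc Proof of {#1}:}}{\hfill$\square$\medbreak}

\newcommand\R{\mathbb{R}}
\newcommand\C{{\mathcal C}}
\newcommand\oo[1]{\mathopen]#1\mathclose[}

\begin{document}

\title{A Short Proof of Gromov's Algebraic Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
\textbf{Abstract:} The Algebraic Lemma of Y.~Yomdin and M.~Gromov covers a
semi-algebraic subset of the unit cube by charts of $\C^r$ norm at most $1$,
whose number and degrees are bounded independently of the coefficients defining
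the set. We prove it by one induction on the dimension. The usual sequence of
reparametrizations, one for each partial derivative, is replaced by a single
reparametrization obtained from Cramer's rule. The only semi-algebraic tools are
Tarski's principle and the decomposition into cells.

\section{Introduction}

Many estimates in dynamics and in number theory begin by covering a set with a
few smooth charts of unit size. For semi-algebraic sets this method is due to
Y.~Yomdin \cite{Yoma,Yomb}, and M.~Gromov \cite{Gr} gave it its final form. We
state the result as D.~Burguet does in \cite{Bur}.

\begin{theo}\label{main}
Given integers $r\geq1$, $d\geq0$, $\delta\geq0$, there is $M<\infty$ for which
the following holds. Every compact semi-algebraic set $A\subset\oo{0,1}^d$ of
dimension $l$ and degree at most $\delta$ can be written
$A=\bigcup_{i=1}^N\phi_i([0,1]^l)$, where the maps
$\phi_i:[0,1]^l\to\oo{0,1}^d$ are continuous, semi-algebraic, analytic on
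$\oo{0,1}^l$, and satisfy:
\begin{itemize}
\item $|\partial^\beta\phi_i|\leq1$ on $\oo{0,1}^l$ for all $|\beta|\leq r$;
\item $N\leq M$;
\item $\deg(\phi_i)\leq M$.
\end{itemize}
\end{theo}

Y.~Yomdin used such parametrizations to prove Shub's entropy conjecture for
$\C^\infty$ maps. His estimates led to the existence of measures of maximal
entropy (S.~Newhouse \cite{New}) and to asymptotic $h$-expansiveness (J.~Buzzi
\cite{Bu}) for these maps. An o-minimal version of the lemma underlies the
counting theorem of J.~Pila and A.~Wilkie \cite{PW}.

M.~Gromov's sketch was completed in \cite{Bur} and \cite{PW}; see also
\cite{BD}. Both papers deal with unbounded derivatives by passing to a limit of
parametrizations. B.~Kocel-Cynk, W.~Paw\l ucki and A.~Valette gave another proof
in \cite{KPV}. The simplest proof known to us, and the closest to ours, is that
of G.~Binyamini and D.~Novikov \cite{BN}. It needs no limit. It alternates
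between a statement for sets and a statement for functions, requires the charts
to be triangular, and uses a version of the second statement for families. As in
\cite{Gr,Bur}, its core is an inner induction on multi-indices: one takes the
first derivative not yet bounded, selects points where it is nearly maximal,
reparametrizes along them, checks that the earlier bounds survive, and starts
again.

This repetition arises because a reparametrization mixes the partial
derivatives, so that the points where they are largest move. Our observation is
that \emph{a linear relation between jets is not affected by this mixing}. Let
$F(x,t)$ be a family of curves with parameter $x$. On each curve we mark finitely
many points at which the $r$-jets of $F$ span an almost maximal volume. By
Cramer's rule, the jet at any other point of the curve is a combination of the
marked jets with coefficients in $[-2,2]$. This remains true after \emph{any}
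reparametrization of $x$. Hence it is enough to bound the jets at the marked
points, and these form a set of lower dimension.

We therefore need no ordering of the derivatives, no triangular maps, no separate
statement for functions or for families, and no limit. Parts 2 and 4 recall
classical facts, and part 3 contains two lemmas of linear algebra and calculus.
In part 5 we deduce the theorem from a proposition which sweeps a set by curves.
That proposition is proved in part 7, using a one-variable estimate given in
part 6. The induction step consists of three operations:
\begin{itemize}
\item sweep the set by curves $t\mapsto F(x,t)$ of bounded $\C^r$ norm, given by
an explicit formula;
\item mark the points just described on each curve;
\item reparametrize $x$ once, by the induction hypothesis.
\end{itemize}

Several ingredients are borrowed. The idea of estimating derivatives along
extremal sections is M.~Gromov's. Lemma \ref{span} is the determinant argument
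behind Auerbach bases, in the form called a barycentric spanner in \cite{AK}.
Lemma \ref{sign} is M.~Gromov's monotonicity estimate, of which versions appear in
\cite{KP,BNZ}. The use of one substitution of order $r$ in Lemma \ref{one} is due
to A.~Wilkie (see \cite{CPW} and the acknowledgments of \cite{BNZ}). From
\cite{BN} we take the idea that boundedness of the derivatives on generic fibres
makes limits unnecessary. What we have not seen elsewhere is the application of
Lemma \ref{span} to jets, and the induction which results from it. We do not treat
refinements that go beyond Theorem \ref{main}, such as the triangular form of the
charts \cite{BN,NZ} or the growth of $M$ \cite{BNc}.

\section{Semi-algebraic sets and maps}

The terminology is that of \cite{BCR} and \cite{Bur}.

\begin{defi}
A subset of $\R^d$ is \underline{semi-algebraic} if it is a finite union of sets,
each defined by finitely many polynomial conditions $P>0$ or $P=0$. Its
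\underline{degree} is the least possible sum of the degrees of the polynomials in
such a description, repetitions included. A map is semi-algebraic if its graph
is, and its degree is that of its graph.
\end{defi}

\begin{defi}
Analytic submanifolds and analytic maps which are semi-algebraic are called
\underline{Nash}. The (maximum) \underline{dimension} of a semi-algebraic set is
the largest dimension of a Nash manifold contained in it, with
$\dim\emptyset=-1$.
\end{defi}

The dimension of a finite union is the largest dimension of its terms, and taking
the image under a semi-algebraic map does not increase dimension
\cite[\S2.8]{BCR}.

\begin{nota}
We fix $r\geq1$ and put $I=\oo{0,1}$; the sets $I^0=\R^0$ consist of one point.
Vectors carry the maximum norm. The \underline{jet} and the $\C^r$ norm of a
smooth map $F$ are
$$JF(z)=\big(\partial^\alpha F(z)\big)_{|\alpha|\leq r},\qquad
\|F\|_r=\sup_z|JF(z)|.$$
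A quantity is \underline{controlled} if it is bounded by a function of $r$, $l$,
$d$, $\delta$ alone. A function \underline{keeps its sign} on a set if it is
everywhere $\geq0$ or everywhere $\leq0$ there.
\end{nota}

\section{Two elementary lemmas}

Each of the next two lemmas will be used twice.

\begin{lem}\label{span}
Let $(v_s)_{s\in S}$ be a nonempty bounded family in a real vector space of
dimension $n$. There are $s_1,\dots,s_n\in S$, not necessarily distinct, such
that every $v_s$ can be written $\sum_{i=1}^n\lambda_iv_{s_i}$ with all
$|\lambda_i|\leq2$.
\end{lem}

\begin{demo}
Since we may add terms with coefficient $0$, we can assume that the family spans
the space and that $n\geq1$. The supremum of $|\det(v_{s_1},\dots,v_{s_n})|$ over
$S^n$ is then finite and positive. Choose $s_1,\dots,s_n$ realizing at least half
of it. By Cramer's rule, $\lambda_i$ is the quotient of a determinant of the same
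kind by the chosen one.
\end{demo}

\begin{lem}\label{sign}
Let $Q\subset\R^m$ be an open cube and let $\rho(x)$ be the distance from $x$ to
its boundary. Let $g:Q\to[-K,K]$ be a smooth function whose partial derivatives
of orders $1,\dots,n+1$ keep their signs on $Q$. Then
$$|\partial^\alpha g(x)|\leq C_k\,K\,\rho(x)^{-k}\qquad
\text{for } x\in Q,\ |\alpha|=k\leq n,$$
where $C_k$ depends only on $k$.
\end{lem}

\begin{demo}
Take $C_0=1$. Let $k\geq1$, assume the estimate at order $k-1$, and write
$\partial^\alpha=\partial_j\partial^\beta$ and $\rho=\rho(x)$. On the segment
$x+[-\rho/2,\rho/2]\,e_j$ the function $\partial^\alpha g$ is monotone and keeps
its sign. So $|\partial^\alpha g|\geq|\partial^\alpha g(x)|$ on one of the two
halves of this segment. The mean value theorem for $\partial^\beta g$ on that
half gives
$$(\rho/2)\,|\partial^\alpha g(x)|\leq2\,C_{k-1}K\,(\rho/2)^{1-k}.$$
Thus $C_k=2^{k+1}C_{k-1}$ works.
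\end{demo}

\section{Tarski's principle and cells}

The two propositions of this part are classical. See \cite[Chapter 2]{BCR} and
\cite{Coste}, and \cite[Chapters 11 and 14]{BPR} for the bounds. All ambient
dimensions are assumed controlled.

\begin{prop}[Tarski's principle]\label{tarski}
Consider a formula of controlled length, built from polynomial conditions with
real coefficients and from membership in semi-algebraic sets, all of controlled
degree, by means of Boolean operations and quantifiers over $\R$. The set it
defines is semi-algebraic, of controlled degree.
\end{prop}

This applies to images, closures, compositions, tangent spaces and derivatives of
controlled order. All the bounds on degrees below come from this proposition and
the next one.

\begin{defi}
The only \underline{decomposition} of $\R^0$ has one cell, $\R^0$ itself. A
decomposition of $\R^{m+1}$ is obtained from one of $\R^m$ by cutting the cylinder
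$X\times\R$ over each cell $X$ along the graphs of finitely many Nash functions
$\zeta_1<\dots<\zeta_q$ on $X$. Its \underline{cells} are these graphs and the
$q+1$ remaining bands. A decomposition is \underline{adapted} to a set if that
set is a union of cells.
\end{defi}

A cell is a Nash manifold. Its dimension is the number of stages of its
construction at which a band was taken. In particular the cells of dimension $m$
in $\R^m$ are the open ones.

\begin{prop}[decomposition into cells]\label{cells}
For a controlled number of semi-algebraic subsets of $\R^m$ of controlled degree,
there is a decomposition adapted to all of them, in which the number and the
degrees of the cells are controlled.
\end{prop}

\begin{coro}[choice]\label{choice}
If a semi-algebraic set $E\subset U\times I^n$ of controlled degree projects onto
$U$, then it contains the graph of a semi-algebraic map $U\to I^n$ of controlled
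degree.
\end{coro}

\begin{demo}
Take a decomposition adapted to $E$, and above each cell of $U$ select one cell
of $E$. Define the $n$ coordinates in turn, following the construction of that
cell: take the point of the graph, or the midpoint of the band.
\end{demo}

\section{Proof of the Yomdin--Gromov theorem}

We prove the following version with open cubes, which does not require
compactness.

\begin{theo}\label{open}
Let $l,d,\delta\geq0$, and let $A\subset[-1,1]^d$ be semi-algebraic with
$\dim A\leq l$ and $\deg A\leq\delta$. Then $A$ is the union of the images of a
controlled number of Nash maps $\phi:I^l\to\R^d$ of controlled degree with
$\|\phi\|_r\leq1$.
\end{theo}

The proof starts from the next proposition, which is established in part 7
without using Theorem \ref{open}. It gives uniform bounds in one variable only.

\begin{prop}\label{sweep}
Let $A$ be as in Theorem \ref{open}, with $l\geq1$. Outside a set of dimension
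$<l$, it is covered by the images of a controlled number of Nash maps
$F:U\times I\to A$ of controlled degree, with $U\subset[-1,1]^{l-1}$ open in
$\R^{l-1}$, such that:
\begin{itemize}
\item[(i)] $|\partial_t^kF(x,t)|\leq K$ on $U\times I$ for $0\leq k\leq r$, where
$K\geq1$ depends only on $r$;
\item[(ii)] for each $x\in U$, the map $t\mapsto JF(x,t)$ is bounded on $I$.
\end{itemize}
\end{prop}

In (ii) the jet is taken with respect to all $l$ variables, and the bound may
depend on $x$ and $F$ in any way.

\begin{demof}{Theorem \ref{open}}
We use induction on $l$, for all $d$ and $\delta$ at once. If $l=0$, then $A$
consists of a controlled number of points, by Proposition \ref{cells}.

Let $l\geq1$ and apply Proposition \ref{sweep}. The part of $A$ left uncovered
has controlled degree and dimension $<l$. The induction hypothesis parametrizes
it, and we add a dummy variable to the charts. It remains to parametrize the
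image of one map $F:U\times I\to A$.

\medskip\noindent\emph{Marking the points.}
The jets of $F$ lie in $\R^n$, where $n=d\binom{l+r}{r}$. By (ii) and Lemma
\ref{span}, for each $x\in U$ there are $t_1,\dots,t_n\in I$ such that
\begin{equation}\label{relF}
\forall t\in I\quad\exists\lambda\in[-2,2]^n\qquad
JF(x,t)=\sum_{i=1}^n\lambda_i\,JF(x,t_i).
\end{equation}
By Tarski's principle, this condition on $(x,t_1,\dots,t_n)$ defines a set of
controlled degree. Corollary \ref{choice} lets us take for $t_i=t_i(x)$
semi-algebraic functions of controlled degree. They need not be continuous.

\medskip\noindent\emph{Reparametrizing.}
Let $\Gamma$ be the image of $U$ under the map
$$x\longmapsto\Big(x,\ \big(t_i(x)\big)_{1\leq i\leq n},\
\big(K^{-1}(\partial_t^kF)(x,t_i(x))\big)_{1\leq i\leq n,\ 0\leq k\leq r}\Big).$$
By (i), it lies in a cube $[-1,1]^{d'}$ with $d'$ controlled. Its degree is
controlled and its dimension is at most $l-1$. By the induction hypothesis,
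$\Gamma$ is the union of the images of a controlled number of Nash maps
$$I^{l-1}\ni u\longmapsto\big(\psi(u),\ (\tau_i(u))_i,\ (c_{ik}(u))_{i,k}\big)$$
of controlled degree and of $\C^r$ norm at most $1$. For each of them put
$$G(u,t)=F(\psi(u),t),\qquad(u,t)\in I^{l-1}\times I.$$
The maps $G$ are Nash and of controlled degree. The union of the images of the
maps $\psi$ is $U$, so that of the maps $G$ is $F(U\times I)$. By the definition
of $\Gamma$,
\begin{equation}\label{coef}
\tau_i(u)=t_i(\psi(u)),\qquad(\partial_t^kG)(u,\tau_i(u))=K\,c_{ik}(u).
\end{equation}

\medskip\noindent\emph{The jet of $G$ at the marked points.}
By (\ref{coef}), the Taylor polynomial of $G(u,\cdot)$ at $\tau_i(u)$ is
$$P_i(u,t)=K\sum_{k=0}^r\frac{1}{k!}\,c_{ik}(u)\,(t-\tau_i(u))^k.$$
Taylor's formula with integral remainder shows that $G-P_i$ is the product of
$(t-\tau_i(u))^{r+1}$ and a smooth function of $(u,t)$. Hence $JG=JP_i$ at every
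point $(u,\tau_i(u))$. Now $c_{ik}(u)(t-\tau_i(u))^k$ is a product of at most
$r+1$ factors of $\C^r$ norm at most $1$ on $I^l$, so its norm is at most
$(r+1)^r$ by the Leibniz rule. Therefore
\begin{equation}\label{marked}
|JG(u,\tau_i(u))|\leq3K(r+1)^r.
\end{equation}

\medskip\noindent\emph{The jet of $G$ at any point.}
The chain rule gives $JG(u,t)=L_u\big(JF(\psi(u),t)\big)$, where the linear map
$L_u:\R^n\to\R^n$ is determined by the derivatives of $\psi$ at $u$ and
\emph{does not depend on $t$}. Apply $L_u$ to (\ref{relF}) with $x=\psi(u)$. We
obtain
$$JG(u,t)=\sum_{i=1}^n\lambda_i\,JG(u,\tau_i(u)),\qquad|\lambda_i|\leq2.$$
Together with (\ref{marked}), this gives $\|G\|_r\leq6nK(r+1)^r$.

\medskip
Finally let $q$ be the least integer $\geq6nK(r+1)^r$. Cover $I^l$ by $(2q-1)^l$
open subcubes of side $1/q$, and compose $G$ with the homotheties from $I^l$ onto
them. The derivatives of orders $1,\dots,r$ are now bounded by $1$. So are the
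maps themselves, since their values lie in $A$.
\end{demof}

\begin{demof}{Theorem \ref{main}}
The maps given by Theorem \ref{open} are Lipschitz on $I^l$, so they extend
continuously to $[0,1]^l$. The extensions take their values in $A$, because $A$
is closed. Their graphs are the closures of the original graphs, and thus have
controlled degree. Since $l\leq d$, all the bounds can be taken to depend only on
$r$, $d$ and $\delta$.
\end{demof}

\section{An estimate in dimension 1}

In this part, $C$ stands for various positive constants depending only on $r$,
and $\rho(t)=\min(t,1-t)$. Consider the polynomial
$$\omega(t)=\int_0^t\big(s(1-s)\big)^{r-1}ds\ \Big/\int_0^1\big(s(1-s)\big)^{r-1}ds.$$
It is an increasing bijection of $I$. As $\omega$ and $1-\omega$ vanish to order
exactly $r$ at $0$ and at $1$ respectively, we have on $I$
\begin{equation}\label{omega}
\rho(\omega(t))\geq\rho(t)^r/C,\qquad
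|\omega^{(j)}(t)|\leq C\rho(t)^{r-j}\quad(1\leq j\leq r).
\end{equation}

\begin{lem}\label{one}
There is $K\geq1$, depending only on $r$, with the following property. If
$h:I\to[-1,1]$ is smooth, $|h'|\leq4$, and $h'',\dots,h^{(r+1)}$ keep their signs,
then $\|h\circ\omega\|_r\leq K$.
\end{lem}

\begin{demo}
Lemma \ref{sign}, applied to $h'$, gives $|h^{(k)}|\leq C\rho^{1-k}$ for
$1\leq k\leq r$. For $1\leq m\leq r$, the derivative $(h\circ\omega)^{(m)}$ is a
sum of at most $C$ terms
$$(h^{(k)}\circ\omega)\;\omega^{(j_1)}\cdots\omega^{(j_k)},\qquad
k\geq1,\quad j_\nu\geq1,\quad j_1+\dots+j_k=m.$$
By (\ref{omega}), each of them is at most
$C\rho^{r(1-k)}\rho^{kr-m}=C\rho^{r-m}\leq C$ in absolute value.
\end{demo}

\section{Proof of Proposition \ref{sweep}}

We apply Proposition \ref{cells} a fixed number of times. Each time we discard
the pieces of dimension $<l$ and treat the other pieces separately. Numbers of
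pieces and degrees thus remain controlled.

\medskip\noindent\fbox{\emph{Reduction to graphs of bounded slope}}
\nopagebreak\medskip

Take a decomposition adapted to $A$, a cell $X\subset A$ of dimension $l$, and a
point $p\in X$. Apply Lemma \ref{span} to the $d$ coordinate functions, regarded
as linear forms on the tangent space $T_pX$. We get indices $j_1,\dots,j_l$ such
that
\begin{equation}\label{slope}
|w|\leq2\,(|w_{j_1}|+\dots+|w_{j_l}|)\qquad\text{for all }w\in T_pX.
\end{equation}
They are distinct, because $\dim T_pX=l$. It is therefore enough to cover, for
each choice of distinct indices, the set of points $p\in X$ where (\ref{slope})
holds. This set has controlled degree. Permuting the coordinates, we assume that
the indices are $1,\dots,l$.

Take a decomposition adapted to this set, and a cell $Y$ of dimension $l$
contained in it. Then $Y$ is open in $X$. By (\ref{slope}), the projection of $Y$
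to the first $l$ coordinates is a local diffeomorphism, so its image
$V\subset[-1,1]^l$ is open. The first $l$ stages in the construction of $Y$ are
thus bands, and the others are graphs. In other words $Y=f(V)$ for a Nash map of
the form $f(v)=(v,f_{l+1}(v),\dots,f_d(v))$. Write $v=(x,y)\in\R^{l-1}\times\R$.
Taking $w=\partial_yf(v)$ in (\ref{slope}), we find $|\partial_yf|\leq2$.

\medskip\noindent\fbox{\emph{Property (i)}}
\nopagebreak\medskip

Take a decomposition of $\R^l$ adapted to $V$ and to the sets
$\{\partial_y^kf_i\geq0\}$, for $k\leq r+1$ and $i\leq d$. An open cell contained
in $V$ has the form
$$W=\{(x,y):\ x\in U,\ a(x)<y<b(x)\},$$
where $U\subset[-1,1]^{l-1}$ is an open cell and $-1\leq a<b\leq1$ are Nash
functions on $U$. Put
$$F(x,t)=f\big(x,\ a(x)+(b(x)-a(x))\,\omega(t)\big).$$
This Nash map sends $U\times I$ onto $f(W)$. For fixed $x$ and $i$, the function
$h(s)=f_i\big(x,a(x)+(b(x)-a(x))s\big)$ satisfies the hypotheses of Lemma
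\ref{one}. This proves (i).

\medskip\noindent\fbox{\emph{Property (ii)}}
\nopagebreak\medskip

If $l=1$, then (ii) follows from (i). If $l\geq2$, we keep the same $F$ and only
shrink $U$. Take a decomposition of $\R^l$ adapted to $U\times I$ and to the sets
$\{\partial^\alpha F_i\geq0\}$, for $|\alpha|\leq r+1$ and $i\leq d$. Replace $U$
by each of the open cells of $\R^{l-1}$ that it contains. This discards a subset
of $U\times I$ of dimension $<l$.

The cylinder $U\times I$ is now cut into cells by continuous functions
$0=\zeta_0<\dots<\zeta_q=1$ on $U$. Fix $x\in U$. By continuity, there are an open
cube $Q\subset U$ containing $x$ and a number $0<\eta<1/2$ such that each of
$Q\times\oo{0,\eta}$ and $Q\times\oo{1-\eta,1}$ lies in a single cell. For
$t\in I\setminus[\eta,1-\eta]$ and $k\leq r$, Lemma \ref{sign} therefore applies
to $g=\partial_t^kF_i(\cdot,t)$ on $Q$, with $n=r-k$ and with the constant $K$ of
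(i). It gives
$$|\partial_x^\beta\partial_t^kF_i(x,t)|\leq
C_{|\beta|}\,K\,\mathrm{dist}(x,\partial Q)^{-|\beta|}
\qquad\text{for }|\beta|+k\leq r,$$
and the right-hand side does not depend on $t$. On the compact interval
$[\eta,1-\eta]$, the map $t\mapsto JF(x,t)$ is bounded by continuity. This proves
(ii), and with it Proposition \ref{sweep}.\hfill$\square$

\end{document}
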